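\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\aL}{\mathfrak{a}}
\newcommand{\nL}{\mathfrak{n}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Eis}{\operatorname{Eis}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{bmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Torsion of hyperbolic manifolds with cusps by truncation]
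{A short proof of the gluing formula for the analytic torsion
on hyperbolic manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfaff's formula relates the regularized analytic torsion of an
odd-dimensional hyperbolic manifold with cusps, with strongly acyclic
coefficients, to the Reidemeister torsion of its compactification in a basis
of Eisenstein classes. We prove it by cutting off the manifold and its model
cusp at the same height and letting this height tend to infinity. The
truncated manifold has a uniform spectral gap, and the small eigenvalues of
the truncated cusp are those of an explicit operator on an interval. We also
correct the numerical value of the anomaly constant in the formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to derive Pfaff's comparison of analytic and
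combinatorial torsion on hyperbolic manifolds with cusps \cite{Pf} from the
Cheeger--M\"uller theorem for compact manifolds with boundary, by a direct
passage to the limit.

The setting is that of \cite{Pf}. Let $G$ be $\SO^0(2n+1,1)$ or
$\Spin(2n+1,1)$, $n\geq1$, and let $\Gamma\subset G$ be a torsion-free lattice
which is not cocompact. For every $\Gamma$-cuspidal parabolic subgroup $P$,
with unipotent radical $N_P$, we require
\begin{equation}\label{asGamma}
\Gamma\cap P=\Gamma\cap N_P .
\end{equation}
Then $X=\Gamma\backslash\HH^{2n+1}$ is the interior of a compact manifold
$\overline X$ whose boundary consists of tori. Let $\rho$ be an irreducible
finite-dimensional representation of $G$ which is not equivalent to its twist
$\rho_\theta$ by the Cartan involution, and let $E_\rho$ be the associated flat
bundle with its admissible metric. M\"uller and Pfaff \cite{MP1} defined a
regularized analytic torsion $T_{\reg}(X;E_\rho)$. On the other hand, Harder's
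Eisenstein classes \cite{Ha} provide a basis of $H^*(\overline X;E_\rho)$, and
hence a Reidemeister torsion $\tau_{Eis}(\overline X;E_\rho)$.

On closed manifolds the two kinds of torsion agree by the work of Cheeger
\cite{Ch} and M\"uller \cite{M1}, \cite{M2}. For compact manifolds with
boundary and arbitrary metrics, their difference was determined by Br\"uning
and Ma \cite{BM1}, \cite{BM2}. In the presence of cusps two methods have been
used. Pfaff extends the deformation of transmission conditions of Vishik
\cite{Vi} and Lesch \cite{Le} to operators with continuous spectrum; Vertman
\cite{Ve} takes a similar route for unitary coefficients. Albin, Rochon and
Sher \cite{ARS1}, \cite{ARS2} degenerate a closed manifold and construct its
resolvent and heat kernel uniformly in a pseudodifferential calculus. With
this calculus M\"uller and Rochon \cite{MR} obtained a formula for the bundles
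$E_\rho$ which, unlike Pfaff's, does not involve the torsion of the cusps.

Two further objects enter the statement. The model cusp $F_X$ is the disjoint
union of the cusps of $X$, each continued down to height one, and
$T_{\reg}(F_X,\partial F_X;E_\rho)$ is its regularized torsion for relative
boundary conditions. The numbers $\lambda_{\rho,k}\neq0$ are Kostant's weights
on the cohomology of the boundary, recalled in \eqref{lambda}.

\begin{thrm}\label{Theorem}
If $\rho\neq\rho_\theta$, then
\begin{align*}
\log\tau_{Eis}(\overline X;E_\rho)={}&\log T_{\reg}(X;E_\rho)
-\log T_{\reg}(F_X,\partial F_X;E_\rho)+c(n)\rk(E_\rho)\vol(\partial F_X)\\
&-\frac14\sum_{k=0}^{2n}(-1)^k\log|\lambda_{\rho,k}|\cdot
\dim H^k(\partial\overline X;E_\rho),
\end{align*}
where $c(n)$ is the density of the Br\"uning--Ma anomaly along a horosphere:
\begin{equation}\label{cn}
c(n)=\frac{(-1)^{n+1}(2n-1)!}{2^{2n+2}\pi^n\,n!}.
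\end{equation}
\end{thrm}

This is \cite[Theorem 1.1]{Pf}, under the same hypotheses, with one
correction. The value printed for $c(n)$ in the arXiv version of \cite{Pf} is
$-2$ times \eqref{cn}. With the conventions for torsion used there and here,
that value cannot be right; see Remark \ref{Remcn}.

The proof goes as follows. Let $X_R$ and $F_R$ be the parts of $X$ and $F_X$
below height $e^R$, with absolute boundary conditions at the top. They are
compact, so the theorem of Br\"uning and Ma applies to them. They also have
the same top end. By finite propagation speed, the \emph{difference} of their
heat traces is therefore exponentially close to the difference of the
regularized traces of $X$ and $F_X$, up to time $R$. Larger times are governed
by the bottom of the spectrum. On $X_R$ there are no small positive
eigenvalues: an exact form can be cut off near the top and then integrated on
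$X$, where the Laplacian is invertible. On $F_R$ the small eigenvalues come
from the operators $\partial_r-a$ on $[0,R]$, $a=|\lambda_{\rho,k}|$, and
their square roots are asymptotic to $2ae^{-aR}$. The corresponding
Eisenstein classes have norm asymptotic to $e^{aR}/\sqrt{2a}$ on $X_R$. The
product $\sqrt{2a}$ of these two quantities gives the last term of the
theorem.

Thus no metric or boundary condition is deformed, and no parametrix is
constructed. Besides standard facts on elliptic operators, the wave equation
and the convergence of Eisenstein series, we quote three results, all of which
are also used in \cite{Pf}: the spectral gap on $X$ together with the
existence of $T_{\reg}(X;E_\rho)$, Kostant's theorem, and the theorem of
Br\"uning and Ma. No result of \cite{Pf} is used.

The idea of truncating is not new. L\"uck and Schick \cite{LS} used it for
$L^2$-torsion. Closest to this note are Calegari and Venkatesh
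\cite[Chapter 6]{CV} and Raimbault \cite{Ra}, who study truncated hyperbolic
$3$-manifolds and their low spectrum. Raimbault compares regularized and
truncated torsion up to $o(\vol)$ along sequences of manifolds, and mentions
truncation as a natural route to a Cheeger--M\"uller equality. Subtracting the
truncated model cusp is what yields an exact identity here. Our Lemma
\ref{Lemheat} is the argument of Cheeger, Gromov and Taylor \cite{CGT}, in the
form which \cite{LS} attributes to Bunke. Bounding eigenvalues by patching
primitives goes back at least to McGowan \cite{McG}, and the resolvent formula
\eqref{resolvent} follows Colin de Verdi\`ere \cite{CdV}. For gluing formulas
obtained by stretching a cylinder, see Puchol, Zhang and Zhu \cite{PZZ}.

Section \ref{SecPr} contains the definitions and the quoted results. We
analyse the cusp in Section \ref{SecCusp} and the Eisenstein classes in
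Section \ref{SecEis}. The small eigenvalues are found in Section
\ref{SecSmall}, the heat traces are compared in Section \ref{SecHeat}, and
Section \ref{SecProof} completes the proof.

\section{Preliminaries}\label{SecPr}

\subsection{}
Write $\HH^{2n+1}=G/K$. Fix parabolic subgroups $P_l=N_lA_lM_l$, one for each
cusp, with $A_l$ stable under the Cartan involution. Let $H_l\in\aL_l$ satisfy
$[H_l,Y]=Y$ for $Y\in\nL_l$. In the coordinates
$(r,x)\mapsto\exp(x)\exp(rH_l)K$, $r\in\R$, $x\in\nL_l$, the hyperbolic metric
is $dr^2+e^{-2r}|dx|^2$ for a Euclidean norm on $\nL_l$. The height is $e^r$.
Let $Z$ be the disjoint union of the flat tori
$(\Gamma\cap N_l)\backslash N_l$, and put
\[
F=F_X=[0,\infty)\times Z,\qquad\partial F=Z .
\]
By \eqref{asGamma} there is $r_0>0$ such that $X$ is a compact manifold with
$[r_0,\infty)\times Z$ attached. We set $r=r_0$ on this compact manifold. Let
$X_R\subset X$ and $F_R\subset F$ be the sets $\{r\leq R\}$. Throughout, $R$
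is large, and $C,c$ denote positive constants which may change from line to
line but do not depend on $R$, on the time $t$ or on the point considered. Fix
a smooth function $\varphi$ on $\R$ equal to $0$ on $(-\infty,1/3]$ and to $1$
on $[2/3,\infty)$, and let $\varphi_a=\varphi(r-a)$.

\subsection{}
Let $V$ be the complex vector space on which $\rho$ acts. Give it an
admissible inner product, that is, one for which the Lie algebra of $K$ acts
skew-symmetrically and its Cartan complement acts symmetrically. The bundle
$G\times_KV$ is trivialized by $[g,v]\mapsto\rho(g)v$. It thus has a
$G$-invariant flat connection and a $G$-invariant metric, and descends to a
flat Hermitian bundle $E=E_\rho$ on $X$ and on $F$. The metric on $\det E$ is
flat, since $\det\rho=1$. All forms take values in $E$.

On each of $X,F,X_R,F_R$, we let $d$ be the closure in $L^2$ of the exterior
derivative on compactly supported forms which are smooth up to the boundary.
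On $F$ and $F_R$ these forms are required to pull back to zero on $\{r=0\}$.
Then $\Delta=dd^*+d^*d$ has relative boundary conditions at $r=0$ and absolute
ones at $r=R$. Its restriction to $p$-forms on $M$ is written $\Delta_p(M)$.

Since $X$ is complete, $\Delta(X)$ is essentially selfadjoint on $C_c^\infty$,
and the minimal and maximal extensions of $d$ agree \cite{Che}. The hypothesis
$\rho\neq\rho_\theta$ implies
\begin{equation}\label{gap}
\Delta(X)\geq c>0,
\end{equation}
see \cite[Section 7]{MP1}, \cite[Section 5]{MP2}, and \cite[Lemma 4.1]{BV}.
Consequently a smooth closed form $\alpha\in L^2(X)$ has the smooth primitive
$\gamma=d^*\Delta^{-1}\alpha$:
\begin{equation}\label{primitive}
\alpha=d\gamma,\qquad\|\gamma\|\leq C\|\alpha\| .
\end{equation}

\subsection{}\label{subsKostant}
Consider one cusp and drop the index $l$. Let $Y_j$ be an orthonormal basis of
$\nL$, with dual basis $\varepsilon_j$. On $\Lambda\nL^*\otimes V$ define
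\[
d_\nL=\sum_j\varepsilon_j\wedge\rho(Y_j),\qquad
W=\rho(H)+n-k\quad\text{in degree }k .
\]
The operator $W$ is selfadjoint and commutes with $d_\nL$, hence with
$d_\nL^*$. Let $\cH=\bigoplus_k\cH^k$ be the direct sum over the cusps of the
spaces $\ker d_\nL\cap\ker d_\nL^*$. We regard its elements as locally
constant functions on $Z$ and give them the norm of $L^2(Z)$.

Let $(k_1,\dots,k_{n+1})$, $k_1\geq\dots\geq k_n\geq|k_{n+1}|$, be the highest
weight of $\rho$. The condition $\rho\neq\rho_\theta$ means $k_{n+1}\neq0$.
Put
\begin{equation}\label{lambda}
\lambda_{\rho,j}=k_{j+1}+n-j\quad(0\leq j\leq n),\qquad
\lambda_{\rho,j}=-\lambda_{\rho,2n-j}\quad(n<j\leq2n).
\end{equation}
By Kostant's theorem \cite{Ko}, \cite[Chapters III.3, VI.3]{BW}, for $k\neq n$
the operator $W$ acts on $\cH^k$ by $\lambda_{\rho,k}$, and
$\dim\cH^k=\dim\cH^{2n-k}$. On $\cH^n$ it has the two eigenvalues
$\pm\lambda_{\rho,n}$, with equal multiplicities. In particular
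$\cH=\cH_+\oplus\cH_-$ according to the sign of $W$. Set
\[
a_k=|\lambda_{\rho,k}|>0,\qquad b_k=\dim\cH_-^k .
\]
Then $W=-a_k$ on $\cH_-^k$, and
\begin{equation}\label{bk}
b_k=0\quad(k<n),\qquad b_n=\tfrac12\dim\cH^n,\qquad
b_k=\dim\cH^k\quad(k>n).
\end{equation}
Terms with $b_k=0$ are always omitted.

\subsection{}
Let $\kappa_M(t,x)$ be the pointwise trace of the kernel of
$e^{-t\Delta_p(M)}$; the degree $p$ is suppressed. For compact $M$ put
\begin{equation}\label{DefT}
\begin{split}
\zeta_p(M;s)&=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}
\bigl(\Tr e^{-t\Delta_p(M)}-\dim\ker\Delta_p(M)\bigr)\,dt,\\
\log T(M)&=\frac12\sum_p(-1)^pp\,\zeta_p'(M;0).
\end{split}
\end{equation}
For $M=X$ or $F$, the regularized trace is defined by the expansion
\begin{equation}\label{DefTrreg}
\int_{M_R}\kappa_M(t,x)\,d\!\vol(x)
=\alpha(t)R+\Tr_{\reg}e^{-t\Delta_p(M)}+o(1),\qquad R\to\infty,
\end{equation}
and $T_{\reg}(M)$ is given by \eqref{DefT} with $\Tr_{\reg}$ in place of
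$\Tr$. For $X$ it is shown in \cite[Sections 5--7]{MP1} that this expansion
exists and that $\zeta_p(X;s)$ is defined for large $\Real s$ and continues
meromorphically, without a pole at $0$. For $F$ these facts will follow from
Section \ref{SecHeat}.

\subsection{}
We normalize the Reidemeister torsion of a based cochain complex as in
\cite{Pf}. The torsion of an isomorphism $A\colon C^0\to C^1$ is $|\det A|$.
Applying a matrix $A$ to the chosen basis of $H^k$ multiplies the torsion by
$|\det A|^{(-1)^{k+1}}$. The following is the theorem of Br\"uning and Ma
\cite[Theorem 0.1, Remark 1.8(ii), Theorem 3.4]{BM2},
\cite[Theorem 0.1]{BM1}, in the case we need.

\begin{thrm}\label{ThmBM}
Let $M$ be a compact oriented Riemannian manifold of odd dimension whose
boundary $\partial_1M\sqcup\partial_2M$ consists of tori. Let $E$ be a flat
bundle with a Hermitian metric which induces a flat metric on $\det E$. Impose
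relative conditions on $\partial_1M$ and absolute conditions on $\partial_2M$.
Let $\tau(M)$ be the Reidemeister torsion of $(M,\partial_1M)$ with respect to
orthonormal bases of harmonic forms. Then
\[
\log T(M)=\log\tau(M)-\frac12\rk(E)\int_{\partial M}B,
\]
where $B$ is the local boundary form \cite[(1.19)]{BM1}.
\end{thrm}

For a flat boundary of dimension $2n$, the definition of $B$ reads
\[
B=-\int_0^1\frac{du}u\int^Be^{-u^2\dot S^2}
\sum_{k\geq1}\frac{(u\dot S)^k}{2\Gamma(k/2+1)} .
\]
Here $\dot S$ encodes the second fundamental form, and the Berezin integral
$\int^B$ retains only the terms of degree $2n$ in $\dot S$. On a horosphere,
seen from either side,
$\dot S=\pm\frac12\sum_j\varepsilon_j\wedge\hat\varepsilon_j$ and
$\int^B\dot S^{2n}=(2n)!\,(4\pi)^{-n}d\!\vol$. Therefore
\begin{equation}\label{Bhoro}
B=-\frac1{4n}\sum_{j=1}^n\frac{(-1)^{n-j}}{j!\,(n-j)!}\int^B\dot S^{2n}
=\frac{(-1)^n(2n-1)!}{2^{2n+1}\pi^n\,n!}\,d\!\vol=-2c(n)\,d\!\vol .
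\end{equation}

\begin{bmrk}\label{Remcn}
The constant printed in Section 15 of the arXiv version of \cite{Pf} is the
density of $B$, whereas the formula requires that of $-B/2$. (We have not
checked the journal version.) The sign and the factor can be tested
independently. For $n=1$ the form $-B/2$ is a universal multiple of the
determinant of the second fundamental form, whatever the curvature of the
boundary. For the Euclidean unit $3$-ball, with either boundary condition, a
direct spectral computation \cite[Theorem 4]{MHS} gives
$\log T=\frac12\log\vol+\frac12\log2+\frac14$. The first two terms are the
Reidemeister torsion and the contribution of the Euler characteristic of the
sphere. So the multiple is $\frac14\cdot\frac1{4\pi}=\frac1{16\pi}$, as in
\eqref{cn}, and not $-\frac1{8\pi}$. The rest of our argument does not depend
on the value of $c(n)$.
\end{bmrk}

\section{The De Rham complex of the cusp}\label{SecCusp}

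In this section we show that the De Rham complex of the cusp is the sum of a
uniformly contractible complex and of finitely many complexes on an interval.

We trivialize the forms on the cusp by the orthonormal coframe $dr$,
$\varepsilon_j=e^{-r}dx_j$, and by the sections $[\exp(x)\exp(rH),v]$,
$v\in V$, all basis forms being multiplied by $e^{nr}$. A form then becomes a
function $u+dr\wedge v$ of $(r,x)$, with $u,v\in\Lambda\nL^*\otimes V$, and
its norm is that of $L^2(dr\,dx)$. We call $u$ its tangential part. For
$g=\exp(x)\exp(rH)$ we have $g^{-1}dg=H\,dr+\sum_jY_j\varepsilon_j$, and
$d\varepsilon_j=-dr\wedge\varepsilon_j$. Hence
\begin{equation}\label{d}
d=dr\wedge(\partial_r+W)
+\sum_j\varepsilon_j\wedge\bigl(e^r\partial_{x_j}+\rho(Y_j)\bigr).
\end{equation}
Let $\Pi$ be the orthogonal projection which, for each $r$, projects $u$ and
$v$ onto $\cH$. It commutes with $d$ and $d^*$ and respects the boundary
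conditions. On its image
\begin{equation}\label{model}
d=dr\wedge(\partial_r+W),\qquad\Delta=-\partial_r^2+W^2 .
\end{equation}

\begin{lem}\label{Lemh}
There are operators $h(r)$ of degree $-1$ on $L^2(Z;\Lambda\nL^*\otimes V)$,
bounded uniformly for $r\geq0$, such that the operator
$h(u+dr\wedge v)=h(r)u-dr\wedge h(r)v$ preserves smoothness and satisfies
\[
dh+hd=1-\Pi .
\]
\end{lem}

\begin{proof}
Expand in a Fourier series on each torus. On the mode
$e^{i\langle\xi,x\rangle}$, $\xi\in\nL$, the sum in \eqref{d} is
$d_\xi=\sum_j\varepsilon_j\wedge(ie^r\xi_j+\rho(Y_j))$. We need $h$ to commute
with $\partial_r+W$ and to satisfy $d_\xi h+hd_\xi=1-\Pi$.

For $\xi=0$ take $h=d_\nL^*(d_\nL d_\nL^*+d_\nL^*d_\nL)^{-1}$ on $\cH^\perp$
and $h=0$ on $\cH$. For $\xi\neq0$ let $\iota_\xi$ be contraction with $\xi$,
and put
\[
L_\xi=d_\xi\iota_\xi+\iota_\xi d_\xi=ie^r|\xi|^2+\rho(\xi),\qquad
h=\iota_\xi L_\xi^{-1}.
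\]
Since $\rho(\xi)$ is nilpotent, $L_\xi^{-1}$ is a finite geometric series.
This gives $\|h\|\leq C\sum_{m=1}^{\dim V}(e^r|\xi|)^{-m}\leq C$, because the
nonzero frequencies stay away from $0$. As $L_\xi$ commutes with $d_\xi$, we
get $d_\xi h+hd_\xi=1$. Moreover $[\partial_r+W,\iota_\xi]=\iota_\xi$ and
$[\partial_r+W,L_\xi]=L_\xi$, so that $[\partial_r+W,h]=0$. The last identity
and $[\partial_{x_j},h]=0$ also show that $h$ preserves smoothness.
\end{proof}

\begin{lem}\label{Lemres}
Let $I\subset[0,\infty)$ be an interval and let $\omega$ be a smooth closed
form on $I\times Z$. The tangential part of $\Pi\omega$ is
$e^{-rW}\res\omega$ for an element $\res\omega\in\cH$, which is zero if
$\omega$ is exact. There is a smooth form $\beta$ with
\[
\omega=e^{-rW}\res\omega+d\beta .
\]
If $I$ has length one, then $\|\beta\|\leq C\|\omega\|$, with $C$ independent
of $I$.
\end{lem}

\begin{proof}
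Write $\Pi\omega=u+dr\wedge v$. By \eqref{model}, $u'+Wu=0$, and
$\Pi d\eta=d\Pi\eta$ has no tangential part for any $\eta$. This proves the
first statement. Choose $a\in I$ and let
$w(r)=\int_a^re^{(s-r)W}v(s)\,ds$. Then $dw=dr\wedge v$, and
$\beta=h\omega+w$ has the required properties by Lemma \ref{Lemh}.
\end{proof}

In particular $\res$ identifies $H^k(\partial\overline X;E)$ with $\cH^k$. We
denote the $\cH_-$-component of $\res$ by $\res_-$.

\section{Eisenstein classes and their norms}\label{SecEis}

We now recall the bases which define $\tau_{Eis}$, and compare them with
orthonormal bases of harmonic forms on $X_R$.

Let $\Phi=(\Phi_l)\in\cH_-^k$. In the trivialization of Section \ref{SecCusp},
$e^{sr}\Phi_l$ is a form on $\HH^{2n+1}$, invariant under $\Gamma\cap N_l$,
whose pointwise norm is a constant times $e^{(s+n)r}$ for real $s$. Put
\[
\Eis(\Phi,s)=\sum_l\ \sum_{\gamma\in(\Gamma\cap N_l)\backslash\Gamma}
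\gamma^*(e^{sr}\Phi_l).
\]
This series is majorized by the scalar Eisenstein series. So it converges for
$\Real s>n$, and differs from $\phi_s=\varphi_{r_0}e^{sr}\Phi$ by a bounded,
hence square integrable, form on $X$. By \eqref{model} it is annihilated by
$Q_s=\Delta+s^2-a_k^2$, and $Q_s\phi_s$ has compact support. Essential
selfadjointness gives, for large real $s$,
\begin{equation}\label{resolvent}
\Eis(\Phi,s)=\phi_s-Q_s^{-1}(Q_s\phi_s),
\end{equation}
where $Q_s^{-1}$ is the inverse on $L^2(X)$. By \eqref{gap} the right-hand
side is holomorphic near $[a_k,\infty)$, so it is the analytic continuation of
the series. Let $\Eis(\Phi)=\Eis(\Phi,a_k)$. The next proposition is
essentially Harder's \cite{Ha}.

\begin{prop}\label{PropEis}
The form $\Eis(\Phi)$ is closed, and $\Phi\mapsto[\Eis(\Phi)]$ is an
isomorphism $\cH_-^k\to H^k(X;E)$ with inverse $\res_-$, for every $k$.
\end{prop}

\begin{proof}
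Let $\phi=\phi_{a_k}$. By \eqref{model}, $d\phi$ has compact support. Hence
$d\Delta^{-1}(\Delta\phi)=\Delta^{-1}\Delta(d\phi)=d\phi$, and $\Eis(\Phi)$ is
closed by \eqref{resolvent}. As $\Eis(\Phi)-\phi$ is square integrable, so is
the $\cH_-$-component of its tangential part. For large $r$ this component is
$e^{a_kr}(\res_-\Eis(\Phi)-\Phi)$. Thus $\res_-\Eis(\Phi)=\Phi$.

It remains to show that $\res_-$ is injective on cohomology. Let $\omega$ be
closed with $\res\omega\in\cH_+$, and take $\beta$ from Lemma \ref{Lemres} on
$[r_0,\infty)\times Z$. Then $\omega-d(\varphi_{r_0}\beta)$ equals
$e^{-rW}\res\omega$ for large $r$. It is therefore square integrable, and
exact by \eqref{primitive}.
\end{proof}

By definition, $\tau_{Eis}(\overline X;E)$ is the Reidemeister torsion of
$\overline X$ with respect to the classes $[\Eis(\Phi)]$, where $\Phi$ runs
through orthonormal bases of the spaces $\cH_-^k$.

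\begin{prop}\label{Propnorm}
Let $\nu_k=e^{a_kR}/\sqrt{2a_k}$. As $R\to\infty$,
\[
\log\tau_{Eis}(\overline X;E)
=\log\tau(X_R)-\sum_k(-1)^kb_k\log\nu_k+o(1).
\]
\end{prop}

\begin{proof}
The harmonic representative of a class on $X_R$ minimizes the $L^2$-norm among
the smooth representatives. Let $\Phi\in\cH_-^k$ be a unit vector. For every
representative $\omega$ of $[\Eis(\Phi)]$, the $\cH_-$-component of the
tangential part of $\Pi\omega$ is $e^{a_kr}\Phi$. Thus
\[
\|\omega\|^2\geq\int_{r_0}^Re^{2a_kr}\,dr=\nu_k^2-O(1).
\]
By \eqref{resolvent}, the representative $\Eis(\Phi)$ has norm at most
$\nu_k+O(1)$ on $X_R$. So the Gram matrix of the harmonic representatives of
our basis of $H^k$ is $\nu_k^2(\mathrm{Id}+o(1))$. The rule for a change of
basis finishes the proof.
\end{proof}

\section{The small eigenvalues of the truncated manifolds}\label{SecSmall}

In this section we determine the spectra of $X_R$ and $F_R$ below a threshold
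which is independent of $R$.

\begin{prop}\label{PropX}
There is $\epsilon>0$ such that, for all large $R$, $\Delta(X_R)$ has no
eigenvalue in $(0,\epsilon)$. Moreover $\dim\ker\Delta_p(X_R)=b_p$.
\end{prop}

\begin{proof}
The second statement follows from Proposition \ref{PropEis} and the Hodge
theorem. Let $\mu>0$ be an eigenvalue. It has an exact eigenform
$\alpha\neq0$: if $\omega$ is any eigenform, take $d\omega$, or $\omega$
itself if $d\omega=0$. By Lemma \ref{Lemres}, $\alpha=d\beta$ on
$[R-1,R]\times Z$ with $\|\beta\|\leq C\|\alpha\|$. The closed form
$\alpha-d(\varphi_{R-1}\beta)$ vanishes near $r=R$ and has norm at most
$C\|\alpha\|$. Extend it by zero to $X$ and let $\gamma$ be its primitive
\eqref{primitive}. On $X_R$ we obtain $\alpha=d\eta$, where
$\eta=\gamma+\varphi_{R-1}\beta$ satisfies $\|\eta\|\leq C\|\alpha\|$. Hence
\[
\|\alpha\|^2=\langle d^*\alpha,\eta\rangle\leq C\sqrt\mu\,\|\alpha\|^2 .
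\qedhere
\]
\end{proof}

\begin{prop}\label{PropF}
If $\epsilon>0$ is small enough, then for all large $R$ the eigenvalues of
$\Delta_p(F_R)$ in $[0,\epsilon)$ are $\mu_p$, counted $b_p$ times, and
$\mu_{p-1}$, counted $b_{p-1}$ times, where
\begin{equation}\label{mu}
\mu_k=\mu_k(R)=4a_k^2e^{-2a_kR}(1+o(1)).
\end{equation}
Moreover $\dim\ker\Delta_p(F)=b_{p-1}$.
\end{prop}

\begin{proof}
On $F_R$ and on $F$, the operator $h$ of Lemma \ref{Lemh} is bounded and
preserves the forms used to define $d$. So it preserves $\dom d$. For
$\omega\in\dom\Delta$ with $\Pi\omega=0$ we get
\[
\|\omega\|^2=\langle hd\omega,\omega\rangle+\langle h\omega,d^*\omega\rangle
\leq C\|\omega\|\bigl(\|d\omega\|+\|d^*\omega\|\bigr).
\]
Thus $\Delta\geq c$ on $\ker\Pi$.

On the image of $\Pi$, diagonalize $W$. By \eqref{model}, an eigenvector in
$\cH^k$ with eigenvalue $\lambda$ contributes the Laplacians $A^*A$ in degree
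$k$ and $AA^*$ in degree $k+1$, where $A=\partial_r+\lambda$ with the
condition $u(0)=0$. On $[0,\infty)$ the operator $A$ is injective, and
$\ker A^*$ is spanned by $e^{\lambda r}$ if $\lambda<0$ and is zero if
$\lambda>0$. This gives $\ker\Delta_p(F)$.

On $[0,R]$ the operator $A$ is invertible, so $AA^*$ and $A^*A$ have the same
eigenvalues. The latter is $-\partial_r^2+\lambda^2$ with $u(0)=0$ and
$u'(R)+\lambda u(R)=0$. An eigenvalue $\lambda^2-q^2$, $q>0$, has the
eigenfunction $\sinh qr$, and occurs exactly when
\[
q=-\lambda\tanh qR .
\]
For $\lambda>0$ there is no solution. For $\lambda=-a_k$ and $R>1/a_k$ there
is exactly one, and it increases with $R$. The equation then shows that
$a_k-q$ is exponentially small in $R$. Hence the eigenvalue
$\mu_k=a_k^2/\cosh^2qR$ satisfies \eqref{mu}. All other eigenvalues are at
least $\lambda^2$.
\end{proof}

From now on $\epsilon$ is fixed so that both propositions hold.

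\section{Comparison of the heat traces}\label{SecHeat}

We first show that the heat kernels of our four manifolds are close wherever
the manifolds agree. Then we pass to the limit in the difference of the
torsions.

\begin{lem}\label{Lemheat}
Let $M,M'\in\{X,F,X_R,F_R\}$. Then $\kappa_M(1,x)\leq Ce^{2nr(x)}$. Suppose
that the open balls of radius $L\geq1$ about $x$ in $M$ and in $M'$ coincide,
together with their boundary conditions. Then for all $t>0$
\[
|\kappa_M(t,x)-\kappa_{M'}(t,x)|\leq Ce^{2nr(x)}e^{-cL^2/t}.
\]
\end{lem}

\begin{proof}
Let $m=2n+1$. We claim that
\begin{equation}\label{Sobolev}
|\omega(x)|\leq Ce^{nr(x)}\|(1+\Delta)^m\omega\|,\qquad
\omega\in\dom\Delta^m .
\end{equation}
Local elliptic estimates, in the interior or at the boundary, bound
$|\omega(x)|$ by the $L^2$-norms of $\omega,\Delta\omega,\dots,\Delta^m\omega$
on a unit ball about $x$; compare \cite[Section 2.1]{LS}. This settles the
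claim on any fixed compact set. In a cusp we apply these estimates on the
universal cover. There the constant is uniform in $x$ and $R$, because
$N_lA_l$ acts transitively, preserves the flat Hermitian bundle and permutes
the horospheres $\{r=\mathrm{const}\}$. The unit ball projects to the cusp
with multiplicity at most $Ce^{2nr(x)}$, and \eqref{Sobolev} follows.

Let $f$ be a rapidly decreasing function on $[0,\infty)$. Factoring out
$(1+\Delta)^{-m}$ on both sides of $f(\Delta)$ and using \eqref{Sobolev} and
its adjoint, we obtain the kernel bound
\begin{equation}\label{kernel}
|f(\Delta)(x,x)|\leq Ce^{2nr(x)}\sup_{\mu\geq0}(1+\mu)^{2m}|f(\mu)| .
\end{equation}
This proves the first assertion. For the second, write
\[
e^{-t\mu}=\int_\R g_t(s)\cos(s\sqrt\mu)\,ds,\qquad
g_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}.
\]
Let $\psi$ be a smooth even function, equal to $1$ on $[-\frac14,\frac14]$ and
supported in $[-\frac12,\frac12]$. Inserting $\psi(s/L)$ and $1-\psi(s/L)$
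into the integral gives $e^{-t\mu}=f_1(\mu)+f_2(\mu)$. The wave equation with
absolute or relative boundary conditions has unit propagation speed. So the
kernel of $f_1(\Delta)$ at $(x,x)$ is the same for $M$ and $M'$. Integration
by parts gives
\[
(1+\mu)^{2m}|f_2(\mu)|\leq
C\sum_{j=0}^{4m}\int_{|s|\geq L/4}|g_t^{(j)}(s)|\,ds
\leq C\sum_{j=0}^{4m}t^{-j/2}e^{-L^2/256t}\leq Ce^{-L^2/512t}.
\]
Now apply \eqref{kernel} to $f_2$.
\end{proof}

\begin{prop}\label{Proplimit}
The torsion $T_{\reg}(F)$ is well defined, and as $R\to\infty$
\[
\log T(X_R)-\log T(F_R)=\log T_{\reg}(X)-\log T_{\reg}(F)
-\frac12\sum_k(-1)^kb_k\log\mu_k+o(1).
\]
\end{prop}

\begin{proof}
Fix $p$ and recall that $e^{2nr}d\!\vol=dr\,dx$ on the cusps. The manifolds
$X$ and $F$ agree for $r>r_0$. So Lemma \ref{Lemheat}, with $L=r-r_0$, shows
that $\kappa_X-\kappa_F$ is integrable at infinity. Hence $F$ has an expansion
\eqref{DefTrreg}, with the same coefficient $\alpha(t)$ as $X$. Put
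\begin{align*}
\Theta(t)&=\Tr_{\reg}e^{-t\Delta_p(X)}-\Tr_{\reg}e^{-t\Delta_p(F)}+b_{p-1},\\
\Theta_R(t)&=\Tr_{\geq\epsilon}e^{-t\Delta_p(X_R)}
-\Tr_{\geq\epsilon}e^{-t\Delta_p(F_R)},
\end{align*}
where $\Tr_{\geq\epsilon}$ is the sum over the eigenvalues $\geq\epsilon$. By
Propositions \ref{PropX} and \ref{PropF},
\begin{align*}
\Theta_R-\Theta={}&\int_{X_{R/2}}(\kappa_{X_R}-\kappa_X)
-\int_{F_{R/2}}(\kappa_{F_R}-\kappa_F)\\
&+\int_{R/2\leq r\leq R}(\kappa_{X_R}-\kappa_{F_R})
-\int_{r\geq R/2}(\kappa_X-\kappa_F)\\
&-b_p(1-e^{-t\mu_p})-b_{p-1}(1-e^{-t\mu_{p-1}}).
\end{align*}
Lemma \ref{Lemheat} applies with $L=R/2$ in the first line and with $L=r/2$ in
the second. So the four integrals are bounded by $C(R+\sqrt t)e^{-cR^2/t}$. By
\eqref{mu} the last line is bounded by $Cte^{-cR}$. For $t\leq R$ we have
$e^{-cR^2/t}\leq e^{-cR/2}\cdot2t/(cR^2)$. Consequently
\begin{equation}\label{short}
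|\Theta_R(t)-\Theta(t)|\leq Cte^{-cR},\qquad0<t\leq R .
\end{equation}
The first assertion of Lemma \ref{Lemheat} gives $\Tr e^{-\Delta_p}\leq CR$ on
$X_R$ and on $F_R$. Hence
\begin{equation}\label{long}
|\Theta_R(t)|\leq CRe^{-\epsilon(t-1)}\leq Ce^{-ct},\qquad t\geq R .
\end{equation}
Taking $R=t$ in \eqref{short} and \eqref{long} shows that
$|\Theta(t)|\leq Ce^{-ct}$ for large $t$ as well. Therefore
\[
J_R(s)=\frac1{\Gamma(s)}\int_0^\infty
t^{s-1}\bigl(\Theta_R(t)-\Theta(t)\bigr)\,dt
\]
is holomorphic for $\Real s>-1$, and
\[
|J_R'(0)|\leq\int_0^\infty|\Theta_R(t)-\Theta(t)|\,\frac{dt}t
\leq CRe^{-cR}\longrightarrow0 .
\]
Since $\ker\Delta_p(X)=0$ and $\dim\ker\Delta_p(F)=b_{p-1}$, the definitions
give, for large $\Real s$,
\[
\zeta_p(X_R;s)-\zeta_p(F_R;s)=\zeta_p(X;s)-\zeta_p(F;s)
-b_p\mu_p^{-s}-b_{p-1}\mu_{p-1}^{-s}+J_R(s).
\]
In particular $\zeta_p(F;s)$ exists and continues meromorphically to
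$\Real s>-1$, without a pole at $0$. Differentiate at $s=0$, multiply by
$(-1)^pp/2$ and sum over $p$. The coefficient of $b_k\log\mu_k$ is
$\frac12(-1)^k(k-(k+1))$, as claimed.
\end{proof}

\section{Proof of the gluing formula}\label{SecProof}

It remains to apply Theorem \ref{ThmBM} to $X_R$ and $F_R$. For a product cell
structure, the cochain complex of the pair $(F_R,\{0\}\times Z)$ is the
mapping cone of the identity of the cochain complex of $Z$. It is acyclic and
has torsion $1$. The boundary at $r=R$ has volume $e^{-2nR}\vol(Z)$. With
\eqref{Bhoro} we obtain
\begin{align*}
\log T(X_R)&=\log\tau(X_R)+c(n)\rk(E)\,e^{-2nR}\vol(Z),\\
\log T(F_R)&=c(n)\rk(E)\,(1+e^{-2nR})\vol(Z).
\end{align*}
Subtract these equations and insert Propositions \ref{Propnorm} and
\ref{Proplimit}. This gives
\begin{align*}
\log\tau_{Eis}(\overline X;E)={}&\log T_{\reg}(X)-\log T_{\reg}(F)
+c(n)\rk(E)\vol(Z)\\
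&-\sum_k(-1)^kb_k\log(\nu_k\sqrt{\mu_k})+o(1).
\end{align*}
By \eqref{mu}, $\nu_k\sqrt{\mu_k}\to\sqrt{2a_k}$. By \eqref{bk} and the
symmetry $k\leftrightarrow2n-k$ of Section \ref{subsKostant}, the sum
converges to
\[
\frac12\sum_{k=n}^{2n}(-1)^kb_k\log(2a_k)
=\frac14\sum_{k=0}^{2n}(-1)^k\log(2|\lambda_{\rho,k}|)\cdot
\dim H^k(\partial\overline X;E).
\]
The terms containing $\log2$ cancel, because $\partial\overline X$ has Euler
characteristic zero. Letting $R\to\infty$ proves Theorem \ref{Theorem}. \qed

\end{document}
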